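\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\operatorname{GL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Polyhedral geometry, symbolic waves, and Hilbert's third problem for rational polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which identities between lattice point counts can be proved by cutting a rational polytope into pieces and moving the pieces by affine unimodular maps. We expand the Ehrhart series at roots of unity, as Sylvester did for partitions, but we replace the numbers $\zeta^a/(1-\zeta^a)$ by symbols that obey their addition law. This gives computable invariants, which we call \emph{symbolic waves}. In every dimension $n\ge2$, two rational $n$-polytopes containing points of every denominator have the same symbolic waves if and only if, for some $m$, one can rearrange $m$ copies of the first into $m$ copies of the second. In the plane one can take $m=1$. The waves also yield all real-valued unimodular valuations on rational polytopes, extending the Betke--Kneser theorem. An application to cranks is included.
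\end{abstract}

\section{Introduction}

Dyson \cite{Dyson} asked for proofs of Ramanujan's congruences that handle the partitions themselves and avoid generating functions. Breuer, Eichhorn and Kronholm \cite{BEK} showed that polyhedral geometry can supply such proofs when the number of parts is fixed. The partitions of $t$ into three parts are the lattice points of a triangle. They proved congruences for the number $p(t,3)$ of these points by taking the set apart and reassembling it as a rectangle. Their work invites a general question: which identities and congruences between lattice point counts have a proof by cutting and pasting?

In its most rigid form, the question allows finitely many rational polyhedral pieces, each moved by an element of $G=\GL_n(\Z)\ltimes\Z^n$. Such a rearrangement gives a bijection of lattice points for all dilates at once. Deciding when one exists is Hilbert's third problem for the group $G$, as formulated by Kantor \cite{Kantor}.

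For \emph{lattice} polytopes the answer is now known. Betke and Kneser \cite{BK} proved that the Ehrhart polynomial determines every invariant valuation. That it also determines the polytope up to cutting and pasting was proved by Greenberg \cite{Greenberg} in dimension two, by Erbe, Haase and Santos \cite{EHS} in dimension three, and very recently by Liu, Tang and Tao \cite{LTT} in every dimension.

The polytopes of partition theory, however, are \emph{rational}. Haase and McAllister \cite{HM} asked whether the Ehrhart quasipolynomial suffices in this case, and they proposed a search for invariants that would play the role of volume and the Dehn invariant. Turner and Wu \cite{TW} showed that the quasipolynomial does not suffice, even for triangles. In \cite{TW2} they gave a criterion for polygons in terms of minimal triangulations. We know of no computable complete system of invariants in the literature for any $n\ge2$.

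In this paper, we construct such a system. It is complete in the plane, and it is complete up to taking disjoint copies in every dimension (Theorem~\ref{main}). Polytopes too small to contain points of every denominator are covered after one unit cube is adjoined to each side. The invariants come from the oldest formulas in the subject, Sylvester's decompositions of partition functions into waves. A wave is computed from the values of a few rational functions at a root of unity. We repeat the computation with symbols in place of these values, keeping only the relations that have a geometric reason. Modulo torsion, the resulting symbolic waves form a partial fraction decomposition of the whole scissors congruence group (Theorem~\ref{valuations}).

Section~2 recalls waves and introduces the symbols. Section~3 states the main results. Section~4 gives a presentation of the scissors congruence group, and Section~5 computes this group modulo torsion. Section~6 turns equalities in the group into actual rearrangements. Section~7 treats the plane, and Section~8 returns to cranks. Section~9 records what remains open.

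\section{The Arithmetic of Waves}

\subsection{Historical background.}

A classical formula, with $\omega=e^{2\pi i/3}$, reads
\begin{equation}\label{p3}
p(t,3)=\Big(\frac{t^2}{12}-\frac7{72}\Big)-\frac{(-1)^t}{8}+\frac{\omega^t+\omega^{2t}}9 .
\end{equation}
Sylvester \cite{Sylvester} called the three summands \emph{waves}. They come from the poles of the generating function at the roots of unity of orders $1$, $2$ and $3$. In general, let $L$ be a quasipolynomial, put $q=\zeta e^{-s}$ in $\sum_{t\ge1}L(t)q^t$, and let $w_j(\zeta)$ be the coefficient of $s^{-j}$. Then
\begin{equation}\label{waves}
L(t)=\sum_{\zeta}\zeta^{-t}\sum_{j\ge1}w_j(\zeta)\frac{t^{j-1}}{(j-1)!},
\end{equation}
where $\zeta$ runs over the roots of unity.

The generating functions that concern us are polynomials in the functions $x_a=q^a/(1-q^a)$. These satisfy
\[
x_ax_b=x_{a+b}(x_a+x_b+1),
\]
which is a form of the addition law for the cotangent.

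\subsection{A symbolic root of unity.}

\begin{definition}
For $c\ge1$, let $\C_c$ be the commutative ring generated by symbols $y_a$ ($0\ne a\in\Z/c$) and $h_b$ ($b\in\Z/c$), subject to
\begin{align}
&h_b=h_{-b},\qquad h_bh_{b'}=h_bh_{b+b'},\qquad y_ah_b=y_ah_{a+b},\tag{C1}\\
&y_a+y_{-a}+h_a=0,\tag{C2}\\
&y_ay_b=y_{a+b}(y_a+y_b+h_a)\qquad(a+b\ne0).\tag{C3}
\end{align}
The \emph{content} of a monomial is the greatest common divisor of $c$ and its subscripts. Let $\C_c^i$ be the subgroup spanned by the monomials of degree $i$ and content $1$.
\end{definition}

All terms of a relation have the same degree and content. Hence $\C_c^i$ is a direct summand of $\C_c$ with an explicit finite presentation. If $\zeta$ has order $c$, then
\begin{equation}\label{spec}
y_a\mapsto\frac{\zeta^a}{1-\zeta^a},\qquad h_b\mapsto1
\end{equation}
is a ring homomorphism $\C_c\to\Q(\zeta)$. Relation (C3) is a relative of Manin's three-term relation \cite{Manin} and of the blow-up relation of Kontsevich, Pestun and Tschinkel \cite{KPT}.

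\begin{lemma}\label{triples}
Let $a,b,e\in\Z/c$ be nonzero with $a+b+e=0$. Modulo \textup{(C1)} and \textup{(C2)}, relation \textup{(C3)} says
\begin{equation}\label{sym}
y_ay_b+y_by_e+y_ey_a+y_ah_b+y_bh_e+y_eh_a+h_ah_b=0 .
\end{equation}
The left side is unchanged by permuting $a,b,e$ or by negating all three. So it suffices to impose one relation for each partition of $c$ into three parts, and this relation can be taken to be \textup{(C3)} with $0<a,b$ and $a+b<c$.
\end{lemma}

\begin{proof}
Substitute $y_{a+b}=-y_e-h_e$ in (C3). By (C1) we have $y_ah_b=y_ah_e$, its analogues, and $h_ah_b=h_bh_e=h_eh_a$. This gives \eqref{sym} and its symmetry.

Write the left side as $\Sigma_2+\Sigma_1+H$, grouping by the number of $y$'s. By (C2), negation replaces $\Sigma_2$ by $\Sigma_2+2\Sigma_1+3H$ and $\Sigma_1$ by $-\Sigma_1-3H$, so the sum is unchanged. Finally, the least positive residues of $a,b,e$ add up to $c$ or $2c$, and negation exchanges the two cases.
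\end{proof}

We now expand $x_a$ around the symbolic root. For $a\ge1$ put $E_a=\sum_{k\ge1}(as)^kh_0^{k-1}/k!$, and define $F_a\in(\C_c\otimes\Q)((s))$ by
\begin{equation}\label{F}
F_a=\frac1{E_a}\quad\text{if }c\mid a,\qquad\qquad F_a=\frac{y_a}{1+E_a(y_a+h_0)}\quad\text{if }c\nmid a .
\end{equation}
Under \eqref{spec}, $F_a$ becomes $q^a/(1-q^a)$ with $q=\zeta e^{-s}$. If $s$ has degree $-1$, then $F_a$ is homogeneous of degree $1$. Every monomial in $F_a$ has content $\gcd(a,c)$.

\begin{lemma}\label{addition}
For $a,b\ge1$ we have $F_aF_b=F_{a+b}(F_a+F_b+h_a)$. Moreover, $F_ah_{b'}=F_ah_{a+b'}$ for all $b'$.
\end{lemma}

\begin{proof}
Write $F_a=u_a/v_a$ as in \eqref{F}, so that $u_a$ is $1$ or $y_a$. In both cases $u_ah_{b'}=u_ah_{a+b'}$, which proves the second claim. For the first, we must show that
\[
T=u_au_bv_{a+b}-u_{a+b}u_av_b-u_{a+b}u_bv_a-u_{a+b}h_av_av_b
\]
vanishes. Each term has one of the factors $u_a$, $u_{a+b}u_b$, $h_a$, and each of these is annihilated by $h_a-h_0$. We may therefore replace $h_0$ by $h_a$ throughout. Call this element $h$.

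For the moment, regard $h$ and the $y$'s as independent indeterminates. Put $w_a=u_a+hv_a$. Since $1+hE_a=e^{ash}$, we have $w_a(s)=e^{ash}w_a(0)$. Also
\[
hT=u_au_bw_{a+b}-u_{a+b}w_aw_b .
\]
It follows that $T(s)=e^{(a+b)sh}\,T(0)$.

Now return to $\C_c$. If $c$ divides none of $a,b,a+b$, then $T(0)=0$ is (C3). If it divides only $a+b$, then $T(0)=0$ is (C2). If it divides only $a$ or only $b$, then $T(0)$ is $y_b-y_{a+b}$ or $y_a-y_{a+b}$, which is zero. If it divides all three, every term of $T(0)$ vanishes.
\end{proof}

\section{Equidecomposability, Symbolic Waves, and Statement of Main Theorem}

A \emph{polyhedral set} is a finite union of relatively open rational simplices in $\R^n$. These sets are closed under union, intersection and difference. The \emph{denominator} of a rational point $p$ is the least $d\ge1$ with $dp\in\Z^n$. It is preserved by $G$. We write $L_X(t)=\#(tX\cap\Z^n)$ for the Ehrhart function of $X$.

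\begin{definition}
Polyhedral sets $X$ and $Y$ are \emph{equidecomposable}, written $X\sim Y$, if $X=\bigsqcup X_i$ and $Y=\bigsqcup g_iX_i$ for finitely many polyhedral sets $X_i$ and elements $g_i\in G$. We write $X+Y$ for a disjoint union of integer translates of $X$ and $Y$, and $m\cdot X$ for $X+\dots+X$ with $m$ terms. A polyhedral set is \emph{full} if the closure of its interior contains points of every denominator.
\end{definition}

For example, an $n$-dimensional polytope that contains two lattice points is full.

The \emph{lift} of a point $p$ of denominator $d$ is $\tilde p=(dp,d)\in\Z^{n+1}$. The \emph{height} of a vector in $\Z^{n+1}$ is its last coordinate. Thus $G$ is the group of height-preserving automorphisms of $\Z^{n+1}$. An open simplex $\sigma$ is \emph{regular} if the lifts of its vertices can be completed to a basis of $\Z^{n+1}$. If the lifts have heights $a_1,\dots,a_k$ and the added vectors have heights $b_1,\dots,b_{n+1-k}$, we attach to $\sigma$ the monomial
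\[
\mu(\sigma)=x_{a_1}\cdots x_{a_k}\,h_{b_1}\cdots h_{b_{n+1-k}} .
\]
Setting $x_a=q^a/(1-q^a)$ and $h_b=1$ turns $\mu(\sigma)$ into $\sum_{t\ge1}L_\sigma(t)q^t$.

\begin{definition}\label{defW}
Partition $X$ into regular open simplices $\sigma$, and substitute $x_a\mapsto F_a$ and $h_b\mapsto h_{b\bmod c}$ in $\sum\mu(\sigma)$. For $1\le j\le n+1$, the coefficient of $s^{-j}$ is the \emph{symbolic wave}
\[
W_{c,j}(X)\in\C_c^{\,n+1-j}\otimes\Q .
\]
\end{definition}

Section~4 shows that such partitions exist and that the result does not depend on any choice. Only finitely many waves of $X$ are nonzero, and they can be computed by linear algebra. The specialization \eqref{spec} sends $W_{c,j}(X)$ to the classical coefficient $w_j(\zeta)$ of $L_X$.

As an example, let $\PP_k$ be the set $\{\lambda_1\ge\dots\ge\lambda_k>0,\ \sum\lambda_i=1\}$, in the coordinates $\lambda_2,\dots,\lambda_k$. Its Ehrhart function $p(t,k)$ counts the partitions of $t$ into $k$ parts. The open faces of $\PP_3$ are regular, and their monomials add up to $(x_1+h_1)(x_2+h_2)x_3$. Its nonzero waves are
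\[
W_{1,3}=\tfrac16,\qquad W_{1,1}=-\tfrac7{72}h_0^2,\qquad W_{2,1}=-\tfrac12y_1^2,\qquad W_{3,1}=\tfrac13y_1y_2 .
\]
Through \eqref{spec} and \eqref{waves}, these give back \eqref{p3}.

\begin{theorem}\label{main}
Let $n\ge2$, and let $X$ and $Y$ be full polyhedral sets in $\R^n$.
\begin{enumerate}
\item[(i)] $X$ and $Y$ have the same symbolic waves if and only if $m\cdot X\sim m\cdot Y$ for some $m\ge1$.
\item[(ii)] If $n=2$, they have the same symbolic waves if and only if $X\sim Y$.
\end{enumerate}
For arbitrary polyhedral sets, both statements hold once a single unit cube is added to each side of the equidecomposition.
\end{theorem}

In particular, the relations in (i) and (ii) are decidable. The waves also satisfy no hidden relations, as our second theorem shows.

\begin{theorem}\label{valuations}
Every finitely additive, $G$-invariant function from polyhedral sets in $\R^n$ to a rational vector space $V$ has a unique expression
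\[
X\longmapsto\sum_{c\ge1}\sum_{j=1}^{n+1}\varphi_{c,j}\big(W_{c,j}(X)\big)
\]
with linear maps $\varphi_{c,j}\colon\C_c^{\,n+1-j}\otimes\Q\to V$.
\end{theorem}

For a lattice polytope only the waves with $c=1$ survive (Proposition~\ref{support}). They amount to the $n+1$ Ehrhart coefficients, as in the Betke--Kneser theorem.

The proof has three steps. First, we show that the addition law and some bookkeeping rules for the $h_b$ generate all relations among the monomials $\mu(\sigma)$. Second, we look at the largest height $c$ in a combination of monomials. When the leading wave at $c$ vanishes, the addition law lowers the power of $x_c$, so we can descend. This produces an equidecomposition with an unknown auxiliary set added to both sides. Third, we shrink the auxiliary set until it fits inside the sets we started with.

\section{The Farey Decomposition of Polyhedral Sets}

Let $I$ be the ideal of $\Z[x_a,h_b: a\ge1,\ b\in\Z]$ generated by
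\begin{align}
&h_b-h_{-b},\qquad h_bh_{b'}-h_bh_{b+b'},\qquad x_ah_b-x_ah_{a+b},\tag{S1}\\
&x_ax_b-x_{a+b}(x_a+x_b+h_a).\tag{S2}
\end{align}
Let $M_n$ be the span of the monomials that have degree $n+1$, contain some $x_a$, and have subscripts with greatest common divisor $1$. Put $S_n=M_n/(M_n\cap I)$. A monomial multiple of a generator has either all or none of its terms in $M_n$. So $M_n\cap I$ is spanned by the multiples that lie in $M_n$.

A triangulation is \emph{regular} if all its open faces are regular. To \emph{blow up} a face with lifts $v_1,\dots,v_r$ is to perform the stellar subdivision at the point with lift $v_1+\dots+v_r$. We use two theorems on fans, stated here for their slices at height one.
\begin{itemize}
\item Every rational polyhedral subdivision of a rational polytope can be refined to a regular triangulation \cite[\S2.6]{Fulton}.
\item Any two regular triangulations of a rational polytope are joined by a finite chain of blow-ups and inverse blow-ups (Morelli \cite{Morelli}, W{\l}odarczyk \cite{Wlodarczyk}; see also \cite{AMR}).
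\end{itemize}
The use of these theorems to construct $G$-invariants goes back to Mundici \cite{Mundici}.

\begin{proposition}\label{presentation}
The class $[X]=\sum\mu(\sigma)\in S_n$ does not depend on the partition of $X$ into regular open simplices. The map $X\mapsto[X]$ identifies $S_n$ with the Grothendieck group of polyhedral sets under $+$ and $\sim$. In particular, $[X]=[Y]$ if and only if $X+T\sim Y+T$ for some polyhedral set $T$.
\end{proposition}

\begin{proof}
Two completions of the lifts of $\sigma$ differ by a sequence of elementary operations. These permute or negate the added vectors, add one of them to another, or add a lift to one of them. By (S1), $\mu(\sigma)$ is well defined in $S_n$. It is clearly $G$-invariant.

Blowing up an edge with lifts $v_1,v_2$ splits each open face having that edge into three open faces. In these, the pair $v_1,v_2$ is replaced by $v_1,v_1+v_2$, by $v_1+v_2,v_2$, and by $v_1+v_2$ alone. In the last case $v_1$ can serve as an added vector. By (S2), the sum of $\mu$ over all open faces is unchanged.

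For $r\ge3$, blowing up $\{v_1,\dots,v_r\}$ and then $\{v_1,v_2\}$ gives the same triangulation as blowing up $\{v_1,v_2\}$ and then $\{v_1+v_2,v_3,\dots,v_r\}$. By induction on $r$, every blow-up preserves the sum. Hence the sum is the same for all regular triangulations of a polytope.

Apply this to each closed face of a regular simplex $\sigma$, and induct on dimension. For every regular triangulation of $\overline\sigma$, we find that $\mu(\sigma)$ is the sum of $\mu(\tau)$ over the open faces $\tau\subset\sigma$. Any finite collection of rational open simplices is refined by one regular triangulation of a large box. So partitions of $X$ into regular open simplices exist, and any two give the same sum. It follows that $[X]$ is additive and invariant.

Conversely, the subscripts of a monomial of $M_n$ form a primitive integer vector. They are therefore the heights of a basis of $\Z^{n+1}$, and this basis is unique up to $G$. The vectors belonging to the $x$'s are the lifts of the vertices of a regular simplex. Send the monomial to the class of this simplex in the Grothendieck group. By the first two paragraphs, this map respects (S1) and (S2). It is inverse to $X\mapsto[X]$.
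\end{proof}

By (C1) and Lemma~\ref{addition}, the substitution in Definition~\ref{defW} annihilates $I$. Thus the waves are well defined, and they give a homomorphism
\[
W\colon S_n\longrightarrow\bigoplus_{c\ge1}\bigoplus_{j=1}^{n+1}\C_c^{\,n+1-j}\otimes\Q .
\]

\section{The Waves are a Partial Fraction Decomposition}

Order the pairs $(c,j)$, with $c\ge1$ and $1\le j\le n+1$, lexicographically. Say that $\xi\in M_n$ has \emph{order at most} $(c,j)$ if it involves no $x_a$ with $a>c$ and has degree at most $j$ in $x_c$. Write $\xi=x_c^jf+\cdots$, where $f$ is free of $x_c$ and the dots have lower degree in $x_c$. The \emph{leading symbol} $\bar f\in\C_c^{\,n+1-j}$ is obtained from $f$ by $x_a\mapsto y_a$ and $h_b\mapsto h_{b\bmod c}$.

\begin{lemma}\label{descent}
Let $\xi$ have order at most $(c,j)$ and leading symbol $\bar f$.
\begin{enumerate}
\item[(a)] The waves of $\xi$ with index greater than $(c,j)$ vanish, and $W_{c,j}(\xi)=c^{-j}\bar f$.
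\item[(b)] If $\bar f=0$ in $\C_c$, then $\xi$ is congruent modulo $I$ to zero or to an element of $M_n$ of order less than $(c,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a level $c'>c$, none of $F_1,\dots,F_c$ has a pole. At level $c$ we have $F_c=(cs)^{-1}+O(1)$ and $F_a=y_a+O(s)$ for $a<c$. This proves (a).

By Lemma~\ref{triples}, the kernel of $\Z[x_1,\dots,x_{c-1},h_b]\to\C_c$ is generated by four kinds of elements:
\begin{itemize}
\item the differences $h_b-h_{b+c}$;
\item the elements (S1) with $a<c$;
\item the elements (S2) with $a+b<c$;
\item the sums $x_a+x_{c-a}+h_a$ with $0<a<c$.
\end{itemize}
Write $f$ as an integer combination of monomial multiples of these. We may keep only the multiples that have degree $n+1-j$ and content $1$. The first three kinds lie in $I$ after multiplication by $x_c$. For the fourth, (S2) gives
\[
x_c\,(x_a+x_{c-a}+h_a)\equiv x_ax_{c-a}\pmod I .
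\]
So $x_c^jf$ is congruent to an element of $M_n$ that has degree less than $j$ in $x_c$ and involves no larger $x_a$.
\end{proof}

\begin{proposition}\label{iso}
The map $W$ becomes an isomorphism after tensoring with $\Q$.
\end{proposition}

\begin{proof}
Let $W(\xi)=0$, where $\xi$ has order at most $(c,j)$. By Lemma~\ref{descent}(a), its leading symbol is a torsion element. By Lemma~\ref{descent}(b), a positive multiple of $\xi$ can be rewritten with smaller order. After finitely many steps, a positive multiple of $\xi$ lies in $I$. This proves injectivity.

Every element of $\C_c^{\,n+1-j}$ is the leading symbol of some $x_c^jf\in M_n$. Surjectivity follows from Lemma~\ref{descent}(a) by induction on $(c,j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{valuations}]
By Proposition~\ref{presentation}, the functions in question are the linear maps $S_n\otimes\Q\to V$. Apply Proposition~\ref{iso}.
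\end{proof}

A regular triangulation usually has many new vertices. Their poles cancel, as we now show by a variant of Barvinok's signed decomposition \cite{Barvinok}.

\begin{proposition}\label{support}
Let $P$ be a rational polytope. If $c$ divides the denominator of no vertex of $P$, then $W_{c,j}(P)=0$ for all $j$.
\end{proposition}

\begin{proof}
Triangulating without new vertices, we may replace $P$ by an open simplex $\sigma$ with vertices $p_1,\dots,p_k$. We induct first on $k$, and then on the index of the lattice generated by the $\tilde p_i$ in its saturation. If the index is $1$, then $\sigma$ is regular and its expansion has no pole.

Otherwise there is a nonzero integer vector $w=\sum\lambda_i\tilde p_i$ with $0\le\lambda_i<1$. If $c$ divides its height, subtract from $w$ one $\tilde p_i$ with $\lambda_i>0$. Then make the height positive by a change of sign, and divide $w$ by the greatest common divisor of its entries. Now $w$ is the lift of a point $p$ whose denominator is not divisible by $c$, and all $|\lambda_i|<1$.

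The points $p,p_1,\dots,p_k$ have a unique affine dependence, and its two signs give two triangulations of their convex hull. Comparing these expresses $[\sigma]$ as an integer combination of classes of two kinds. Some belong to simplices on these points with fewer than $k$ vertices. In the others, a vertex $p_i$ with $\lambda_i\ne0$ is replaced by $p$, and the index is multiplied by $|\lambda_i|$. The induction hypothesis applies to all of them.
\end{proof}

\section{From Equal Classes to Bijections}

Throughout this section $n\ge2$. We prove the following exact criterion.

\begin{theorem}\label{cancel}
Suppose that $[X]=[Y]$ in $S_n$. Then $X+C\sim Y+C$ for every full set $C$. If $X$ and $Y$ are themselves full, then $X\sim Y$.
\end{theorem}

Cancellation theorems of this kind begin with Zylev \cite{Zylev}, and for lattice polytopes the second conclusion is the theorem of \cite{LTT}. The difficulty for $G$ is that points of small denominator have few places to go. Our route through Lemma~\ref{compare} is modelled on comparison in topological dynamics \cite{Kerr}.

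Write $X\preceq Y$ if $X$ is equidecomposable with a subset of $Y$. Let $\nu_d(X)$ be the number of points of $X$ of denominator $d$. We have $L_X(t)=\sum_{d\mid t}\nu_d(X)=\vol(X)t^n+O(t^{n-1})$, so M\"obius inversion gives
\[
\nu_d(X)=\vol(X)\,d^n\prod_{\ell\mid d}(1-\ell^{-n})+o(d^n).
\]
The product runs over primes and exceeds $1/2$. We use two consequences.
\begin{itemize}
\item If $\vol X<\vol Y$, then $\nu_d(X)<\nu_d(Y)$ for all large $d$.
\item Every full set has full subsets of arbitrarily small volume. Indeed, a small cube accounts for all large denominators, and finitely many small simplices account for the rest.
\end{itemize}
Note also that a full set remains full when finitely many points are deleted.

Call a polyhedral set \emph{$D$-generic} if its closure contains no point of denominator at most $D$. This property passes to subsets and to equidecomposable sets. All boxes below are rational and axis-parallel.

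\begin{lemma}\label{slide}
Let $B$ be a closed box and $B'$ an open box in $\R^l$, with each side of $B'$ longer than the corresponding side of $B$. There is a $D$ such that $U\times B\preceq U\times B'$ for every $D$-generic set $U\subset\R^{n-l}$.
\end{lemma}

\begin{proof}
Take $1/D$ smaller than all the differences of side lengths. For $u\in\overline U$, the group $\Z+\sum\Z u_i$ is either dense in $\R$ or equal to $\frac1d\Z$ with $d>D$. So there is an affine map $\theta\colon\R^{n-l}\to\R^l$ with integer coefficients such that $B+\theta(u)\subset B'$. The same $\theta$ works in a box around $u$. By compactness, we can cut $U$ into finitely many polyhedral sets, on each of which one $\theta$ works. The maps $(u,v)\mapsto(u,v+\theta(u))$ belong to $G$ and preserve $u$, so the images of the pieces are disjoint.
\end{proof}

\begin{lemma}\label{generic}
If $\vol X<\vol Y$, there is a $D$ such that $Z\preceq Y$ for every $D$-generic set $Z\subset X$.
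\end{lemma}

\begin{proof}
The conclusion is a transitive relation between $X$ and $Y$, and it is compatible with disjoint unions. We can cover $X$ by small closed cubes and find in $Y$ equally many disjoint open cubes that are slightly larger. We can then move a cube one coordinate at a time, enlarging all its sides a little at each step. So it suffices to treat $X=J\times B$ and $Y=J'\times B'$. Here $J$ is a closed interval, $J'$ is a longer open interval, $B\subset\R^{n-1}$ is a closed box, and $B'$ is an open box containing $B$.

Let $D_1$ be given by Lemma~\ref{slide} for $J$ and $J'$. Let $b_1,\dots,b_r$ be the points of $B$ of denominator at most $D_1$. Choose disjoint $D_1$-generic open boxes $C_i\subset B'\setminus B$. Choose disjoint closed boxes $B_i$, centred at $b_i$, whose sides are shorter than those of $C_i$. Let $D_2$ satisfy Lemma~\ref{slide} for all the pairs $B_i,C_i$, and put $D=D_1D_2$.

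Let $Z\subset X$ be $D$-generic. If $u\in J$ has denominator at most $D_2$, then $(u,b_i)\notin\overline Z$. There are finitely many such $u$. So after shrinking the $B_i$ about their centres, the projection of $Z\cap(J\times B_i)$ to $J$ is $D_2$-generic. By Lemma~\ref{slide}, this part of $Z$ can be moved into $J\times C_i$. Therefore
\[
Z\preceq J\times U,\qquad\text{where }U=\Big(B\setminus\bigcup B_i\Big)\cup\bigcup C_i .
\]
The set $U\subset B'$ is $D_1$-generic. A second use of Lemma~\ref{slide} gives $J\times U\preceq J'\times U\subset Y$.
\end{proof}

The next lemma deals with the finitely many points that Lemma~\ref{generic} leaves out.

\begin{lemma}\label{germ}
Let $p,p'$ be rational points of the same denominator $d$. Let $K$ be a nonempty open rational convex cone, and let $\Omega$ be a box around $p'$. Then $V\setminus\{p\}\preceq(p'+K)\cap\Omega$ for all sufficiently small boxes $V$ around $p$.
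\end{lemma}

\begin{proof}
Since $n\ge2$, the group $G$ is transitive on points of denominator $d$. So we may assume $p=p'$. Choose independent integer vectors $v_i\in K$, indexed by $i\in\Z/n$. Choose integer linear forms $\phi_i$ with $\phi_i(v_i)>0$ and $\phi_i(v_j)=0$ for $j\ne i$.

Partition $\R^n\setminus\{0\}$ into $2n$ half-open rational cones $K_{i,\varepsilon}$, with $\varepsilon=\pm1$, such that $\varepsilon\phi_i=\max_j|\phi_j|$ on $K_{i,\varepsilon}$. On $p+K_{i,\varepsilon}$, use the map
\[
p+u\longmapsto p+u+\varepsilon N\phi_i(u)\,v_{i+1},
\]
where $N$ is a large multiple of $d$. This map belongs to $G$. As $N$ grows, it sends all directions of $K_{i,\varepsilon}$ uniformly towards $v_{i+1}$. So for large $N$ the images lie in $p+K$, and images with different $i$ are disjoint. The two images with the same $i$ are disjoint because $\phi_i(u)$ is preserved. With $N$ fixed, take $V$ small enough that its images lie in $\Omega$.
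\end{proof}

\begin{lemma}\label{compare}
If $Y$ is full, $\vol X<\vol Y$, and $\nu_d(X)\le\nu_d(Y)$ for all $d$, then $X\preceq Y$.
\end{lemma}

\begin{proof}
Choose a full set $Y_1\subset Y$ with $\vol(Y\setminus Y_1)>\vol X$. Take $D$ from Lemma~\ref{generic} for $X$ and $Y\setminus Y_1$. Let $p_1,\dots,p_r$ be the points of $\overline X$ of denominator at most $D$.

For each $i$ there are a point $p_i'$ of the same denominator as $p_i$ and an open cone $K_i$ such that $Y_1$ contains $p_i'+K_i$ near $p_i'$. Where several $p_i'$ coincide, choose their cones disjoint. Take small disjoint boxes $V_i$ around the $p_i$, containing no other point of denominator at most $D$. By Lemma~\ref{germ}, the sets $V_i\setminus\{p_i\}$ can be moved to disjoint subsets of $Y_1$. The set $X\setminus\bigcup V_i$ is $D$-generic, so it can be moved into $Y\setminus Y_1$.

No point of $Y$ of denominator at most $D$ has been used so far. Hence those $p_i$ that lie in $X$ can be sent to distinct such points.
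\end{proof}

We shrink the auxiliary set by the short-circuiting that is familiar from the involution principle \cite{GM}.

\begin{lemma}\label{shrink}
Suppose that $X+T\sim Y+T$. Then the same relation holds with $T$ replaced by subsets of arbitrarily small volume. It also holds after deleting any finite set of points from $T$.
\end{lemma}

\begin{proof}
Place $T$ disjointly from $X\cup Y$, and let $f\colon X\cup T\to Y\cup T$ be the given piecewise unimodular bijection. Fixed points of $f$ in $T$ can simply be deleted. A polyhedral set $V\subset T$ with $f(V)\cap V=\emptyset$ can also be deleted, by replacing $f$ with $f\circ f$ on $f^{-1}(V)$. In particular, any single rational point can be deleted.

Now delete the set of fixed points in $T$, which is polyhedral, and suppose that $\vol T>0$. On each piece of $T$, the map $f$ is an affine map whose fixed points lie in a hyperplane. So there are a polyhedral set $T_0\subset T$ with $\vol T_0\ge\frac34\vol T$ and a $\delta>0$ such that $f$ moves every point of $T_0$ by at least $\delta$. Cut $T_0$ into polyhedral sets $T_1,\dots,T_r$ of diameter less than $\delta$. Put $V_0=\emptyset$ and
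\[
V_i=V_{i-1}\cup\Big(T_i\setminus\big(f(V_{i-1})\cup f^{-1}(V_{i-1})\big)\Big).
\]
Then $V=V_r$ satisfies $f(V)\cap V=\emptyset$ and $T_0\subset V\cup f(V)\cup f^{-1}(V)$. Hence $\vol V\ge\frac14\vol T$. Delete $V$ and repeat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cancel}]
By Proposition~\ref{presentation}, $X+T\sim Y+T$ for some $T$. By Lemma~\ref{shrink}, we may assume that $\vol T<\vol C$. After deleting finitely many points, we may also assume that $\nu_d(T)\le\nu_d(C)$ for all $d$. Lemma~\ref{compare} gives $C\sim T+C'$ for some $C'$, and so
\[
X+C\sim X+T+C'\sim Y+T+C'\sim Y+C .
\]

Suppose now that $X$ and $Y$ are full. Choose a full set $C\subset X$ with $\vol C<\vol Y$, and delete finitely many points so that $\nu_d(C)\le\nu_d(Y)$ for all $d$. Then $X=X'\sqcup C$, and $Y\sim Y'+C$ by Lemma~\ref{compare}. Since $[X']=[Y']$, the first part gives $X\sim Y$.
\end{proof}

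\begin{proof}[Proof of Theorem~\ref{main}(i)]
By Proposition~\ref{iso}, the waves of $X$ and $Y$ agree if and only if $[m\cdot X]=[m\cdot Y]$ for some $m\ge1$. Apply Theorem~\ref{cancel}. For sets that are not full, take $C$ to be the unit cube.
\end{proof}

\section{The Plane}

The multiplier $m$ entered only through torsion in the groups $\C_c^i$. For $n=2$ we need $i\le2$, and here the torsion can be found exactly.

\begin{lemma}\label{torsion}
The groups $\C_c^0$ and $\C_c^1$ are free. For $c\ge2$, the symbols $y_a$ with $\gcd(a,c)=1$ form a basis of $\C_c^1$. The group $\C_c^2$ is free if $c$ is odd or $c=2$. If $c=2e\ge4$, every torsion element of $\C_c^2$ has the form
\begin{equation}\label{tors}
\sum_r\varepsilon_r\,y_eh_r,\qquad\varepsilon_r\in\Z,\quad\sum_r\varepsilon_r=0,
\end{equation}
where $r$ runs over representatives of $(\Z/e)^\times/\pm1$. This element is zero if all the $\varepsilon_r$ are even.
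\end{lemma}

\begin{proof}
We have $\C_1=\Z[h_0]$, so let $c\ge2$. Then $\C_c^0=0$, and (C2) eliminates the $h_a$ from $\C_c^1$, leaving no relations.

In degree two, use (C2) to eliminate $y_{-a}$ for $0<a<c/2$. The relations (C1) for $y_{-a}$ follow from those for $y_a$ and $h_a$. The remaining relations (C1) only identify monomials with one another. We are left with the following generators, all of content $1$:
\begin{itemize}
\item the \emph{inner} monomials $y_ay_b$ with $0<a\le b<c/2$;
\item the monomials $y_ah_r$ with $0<a\le c/2$, where $r$ is taken modulo $\gcd(a,c)$ and up to sign;
\item a single class $H$ of monomials $h_ah_b$;
\item if $c=2e$, the monomials $y_ay_e$ with $0<a\le e$.
\end{itemize}
If $c=2e$, the relation $2y_e+h_e=0$ from (C2) remains. For $c=2$ it gives $2y_1^2+y_1h_1=0$ and $2y_1h_1+H=0$, so $\C_2^2\cong\Z$. For $c=2e\ge4$ it gives
\[
2y_ay_e+y_ah_e=0\quad(0<a<e,\ \gcd(a,e)=1),\qquad\qquad 2y_eh_r+H=0 .
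\]
The first family eliminates the distinct generators $y_ah_e$. The second creates only torsion of the form \eqref{tors}, and it shows that \eqref{tors} vanishes when all $\varepsilon_r$ are even.

It remains to impose \eqref{sym}, once for each partition of $c$ into three parts with greatest common divisor $1$. For $c=3$ the only relation is $3y_1^2+3y_1h_1+H=0$, and the quotient is free.

For $c>3$, consider the terms of \eqref{sym} that do not involve an $h$. A partition with parts $a<b<g$ gives $y_ay_b\pm y_ay_f\pm y_by_f$, where $f=\min(g,a+b)>b$. A partition with parts $b,b,c-2b$ gives $y_b^2\pm2y_by_f$, where $f=\min(2b,c-2b)\ne b$. Thus a relation of the first type eliminates an inner monomial $y_ay_b$ with $a<b$, in favour of non-inner generators and of non-square inner monomials with larger subscript sum. A relation of the second type eliminates an inner square, which occurs in no other relation. Different partitions eliminate different monomials. So these relations create no further torsion.
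\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
By Theorem~\ref{cancel}, it suffices to show that $W$ is injective on $S_2$. Let $\xi\in M_2$ have order at most $(c,j)$, with $W(\xi)=0$. Its leading symbol $\bar f$ is torsion. We claim that $\bar f=0$. The descent of Lemma~\ref{descent} then reaches zero without any multiplier.

By Lemma~\ref{torsion}, we may assume that $j=1$, that $c=2e$ with $e\ge2$, and that $\bar f$ is the element \eqref{tors}. Lemma~\ref{descent}(b) gives
\[
\xi\equiv x_{2e}\,x_e\sum_r\varepsilon_rh_r+\eta\pmod I,
\]
where $\eta$ involves only $x_a$ with $a<2e$. We now pass to level $e$. The only variable in $\eta$ with a pole there is $x_e$, and $x_e^3$ does not belong to $M_2$. Therefore
\[
0=e^2\,W_{e,2}(\xi)=\tfrac12\sum_r\varepsilon_rh_r+\beta\qquad\text{for some }\beta\in\C_e^1 .
\]
The group $\C_e^1$ is free on the $y_a$, and $h_r=-y_r-y_{-r}$. So every $\varepsilon_r$ is even, and $\bar f=0$.
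\end{proof}

We can now measure how much the Ehrhart function misses.

\begin{corollary}
Two full polygons whose vertices all have denominator at most $4$ are equidecomposable if and only if they have the same Ehrhart function. On the other hand, for every prime $c\ge5$,
\[
\operatorname{rank}\C_c^2=(c-1)+\frac{(c-5)(c-7)}{24}.
\]
Hence $W_{c,1}$ carries at least $(c-5)(c-7)/24$ independent invariants that the Ehrhart function does not determine.
\end{corollary}

\begin{proof}
By the proof of Lemma~\ref{torsion}, for $c=1,2,3,4$ the groups $\C_c^1$ and $\C_c^2$ have rank $1,1,2,2$ respectively. Their images under \eqref{spec} span $\Q(\zeta)$, so \eqref{spec} is injective on them. It is also injective on $\C_1^0=\Z$. By Proposition~\ref{support}, no other level matters, and Theorem~\ref{main}(ii) gives the first claim.

For a prime $c\ge5$, there are $(c^2-1)/8$ inner monomials and $(c+1)/2$ other generators. There are $p(c,3)=(c^2-1)/12$ independent relations. This gives the rank. Since $\Q(\zeta)$ has dimension $c-1$, the last claim follows from Proposition~\ref{iso}.
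\end{proof}

The number $(c-5)(c-7)/24$ is the genus of the modular curve $X_1(c)$.

\section{Applications to Cranks}

A \emph{cut-and-paste crank} modulo $m$ for $X$ is a partition $X=X_0\sqcup\dots\sqcup X_{m-1}$ into mutually equidecomposable polyhedral sets. Give a lattice point $\lambda\in tX$ the crank $i$ when $\lambda/t\in X_i$. A motion $x\mapsto Ux+b$ acts on such points by $\lambda\mapsto U\lambda+tb$. So we obtain a combinatorial witness in the sense of \cite{BEK} for $m\mid L_X(t)$, for all $t$ at once.

\begin{theorem}\label{crank}
Let $n\ge2$. A full set $X\subset\R^n$ has a cut-and-paste crank modulo $m$ if and only if $[X]\in mS_n$.
\end{theorem}

\begin{proof}
Necessity is clear. Conversely, let $[X]=m([A]-[B])$. Adding a cube to both $A$ and $B$, we may assume that $A$ is full. We have $\vol A>\vol B$, and $\nu_d(A)\ge\nu_d(B)$ for all $d$. Choose a full set $C$ with $\vol(B+C)<\vol A$. Delete finitely many points from $C$ so that $\nu_d(B+C)\le\nu_d(A)$ for all $d$.

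By Lemma~\ref{compare}, $A\sim B+C+C'$ for some $C'$. The set $Y=C+C'$ is full, and $[m\cdot Y]=[X]$. Theorem~\ref{cancel} gives $X\sim m\cdot Y$.
\end{proof}

For example, let $k\ge3$, let $M$ be divisible by $1,\dots,k$, and suppose that $m\mid p(Mt,k)$ for all $t\ge1$. The set $X=M\PP_k$ is full, and it is a disjoint union of open lattice simplices. By \cite{BK}, an invariant valuation on lattice polytopes with values in an abelian group is determined by its values on unimodular simplices. It follows that $[X]=\sum_jf_j\,x_1^{j+1}h_0^{k-1-j}$ with integers $f_j$. Then $p(Mt,k)=\sum_jf_j\binom{t-1}{j}$, so $m$ divides every $f_j$. By Theorem~\ref{crank}, the congruence has a crank that depends only on the proportions $\lambda_1:\dots:\lambda_k$ of the parts.

\section{Conclusion}

Sylvester's waves retain only what a counting function can see. Computed with the addition law alone, they retain everything that survives cutting and pasting: exactly in the plane, and up to torsion in all dimensions.

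Two questions remain open. First, for $n\ge3$ we have not determined the torsion of $S_n$, so we do not know whether the multiplier in Theorem~\ref{main}(i) can be removed. Theorem~\ref{cancel} is an exact criterion in every dimension, but we have shown it to be decidable only for $n=2$. Second, we have not classified the sets that are not full when no cube is adjoined. It would also be interesting to identify the groups $\C_c^i$, for $i\ge3$, in terms of the cohomology of congruence subgroups of $\GL_i(\Z)$.

\end{document}
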